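\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pyr}{Pyr}
\DeclareMathOperator{\conv}{conv}
\newcommand{\zerohat}{{\widehat{0}}}
\newcommand{\onehat}{{\widehat{1}}}
\newcommand{\av}{\textup{\textbf{a}}}
\newcommand{\bv}{\textup{\textbf{b}}}
\newcommand{\cv}{\textup{\textbf{c}}}
\newcommand{\dv}{\textup{\textbf{d}}}
\newcommand{\ev}{\textup{\textbf{e}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\abs}[1]{{\lvert{#1}\rvert}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
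\numberwithin{equation}{section}

\title{Minor Posets, Polytopes and the Minimum \cv\dv-Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gustafson showed that the minor poset of a generator-enriched lattice is the face poset of a regular CW sphere. We show that the barycentric subdivision of this sphere is the boundary of an explicit simplicial polytope, and that the minor poset is itself the face lattice of a polytope whenever it is a lattice. We also prove Gustafson's conjectured lower bound for the \cv\dv-indices of minor posets and determine the case of equality.
\end{abstract}

\section{Introduction}

Order the simple vertex labeled minors of a graph by deletion and contraction. For a forest the result is the poset of faces of a cube. For a cycle of length three it is the face poset of a sphere cut into three quadrilaterals, any two of which share two edges. This cell complex does not bound a convex polytope, but its barycentric subdivision does. In this paper we show that these two examples are typical.

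Gustafson \cite{gustafson} defined the minor poset $\M(L,G)$ for any finite lattice $L$ with a set $G$ of join generators, a setting that covers all polymatroids \cite{polymatroids}. His main theorem constructs $\M(L,G)$ from a cube by Reading's zipping operations \cite{reading}. As a result the order complex of its proper part is a PL-sphere \cite[Theorem 5.2, Corollary 5.4]{gustafson}. In his thesis \cite{thesis} he characterized by forbidden minors the minor posets that are lattices, and realized those coming from distributive lattices by order polytopes.

Our first result replaces the PL-sphere by a convex one. We assign to each minor a vector with entries $0,\pm1$, and prove that the chains of minors span a complete unimodular fan which is the face fan of a polytope (Theorem~\ref{thm:polytope}). The proof does not use zipping, so it also gives a new proof that minor posets are spheres. Our second result is that $\M(L,G)$ is the face lattice of a polytope if and only if it is a lattice (Theorem~\ref{thm:lattice}). The corresponding statement for Bruhat intervals was recently proved by Gao and Gui \cite{gao-gui}.

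Zipping shows that the cube has the largest \cv\dv-index among minor posets of a given rank. For the smallest, let $\mcA_{n-1}$ be the lattice consisting of a minimum, a maximum and $n-1$ pairwise incomparable elements, generated by all $n$ of its nonzero elements. Gustafson conjectured that $\mcA_{n-1}$ minimizes every coefficient \cite[Conjecture 6.4]{gustafson}. He checked this for $n\le4$ and treated several families, among them the minimally generated join extremal lattices \cite[Proposition 6.8]{gustafson}. Our third result is the full conjecture (Theorem~\ref{thm:cd}). If $\abs{G}=n\ge2$ and $B_n$ denotes the Boolean algebra of rank $n$, then
\[
\Psi(\M(L,G))\ \ge\ \cv\,\Psi(B_n)+(n-1)\,\dv\,\Psi(B_{n-1}),
\]
with equality only for $\mcA_{n-1}$. The lower bound of Ehrenborg and Karu for Gorenstein* lattices \cite{ehrenborg-karu} does not apply here, since minor posets need not be lattices and can have a smaller \cv\dv-index than the simplex.

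In Section~\ref{sec:minors} we recall minor posets and extend them to allow parallel generators. Sections~\ref{sec:polytope} and~\ref{sec:lattice} contain the two polytope constructions. Section~\ref{sec:merge} describes how the \cv\dv-index changes when parallel generators are merged, and in Section~\ref{sec:cd} we prove the lower bound. Background on the \cv\dv-index and on zipping is collected in the appendix.

\section{Lattice minors}\label{sec:minors}

A \emph{generator-enriched lattice} $(L,G)$ consists of a finite lattice $L$ and a set $G\subseteq L\setminus\{\zerohat\}$ such that each element of $L$ is the join of a subset of $G$. For $s\in L$ and $H\subseteq\{s\vee g:g\in G\}\setminus\{s\}$, let $\langle H|s\rangle$ be the generator-enriched lattice with minimum $s$ and generating set $H$. These are the \emph{minors} of $(L,G)$ \cite[Lemma 2.8]{gustafson}. Thus $\langle H'|s'\rangle$ is a minor of $\langle H|s\rangle$ exactly when $s'$ is the join of $s$ with a subset of $H$ and $H'\subseteq\{s'\vee h:h\in H\}$. The \emph{minor poset} $\M(L,G)$ is the set of minors under this order, with a minimum $\emptyset$ adjoined.

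In this definition two generators are identified as soon as they become parallel. Our inductions need the freedom to postpone the identification.

\begin{definition}
A \emph{system} $S$ consists of a finite lattice $L$, a finite set $E$, a map $\gamma:E\to L\setminus\{\zerohat\}$ whose image generates $L$ under joins, and the following data. Put $E_s=\{e\in E:\gamma(e)\le s\}$. For each $s\in L$ the set $E\setminus E_s$ is partitioned into \emph{$s$-classes}, in such a way that
\begin{itemize}
\item[(S1)] $s\vee\gamma(e)$ is constant on each $s$-class;
\item[(S2)] if $s\le s'$, then each $s$-class lies in $E_{s'}$ or in a single $s'$-class.
\end{itemize}
The \emph{dimension} of $S$ is the number of $\zerohat$-classes.
\end{definition}

For $X\subseteq E$ we write $\gamma(X)=\bigvee_{e\in X}\gamma(e)$.

\begin{definition}
A \emph{minor} of $S$ is a pair $(s,H)$, where $s\in L$ and $H$ is a union of $s$-classes. The number of these classes is its \emph{dimension}. Its \emph{vertices} are the elements $s\vee\gamma(X)$ for $X\subseteq H$, its \emph{source} is $s$ and its \emph{sink} is $s\vee\gamma(H)$. We set $(s',H')\le(s,H)$ if $s'$ is a vertex of $(s,H)$ and every $s'$-class in $H'$ meets $H$. The poset $\M(S)$ consists of the minors and a minimum $\emptyset$.
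\end{definition}

We regard $(L,G)$ as the system with $E=G$ in which $g$ and $h$ share an $s$-class whenever $s\vee g=s\vee h\neq s$. The two definitions of the minor poset then agree. In this case we write $G_s$ for $E_s$.

\begin{lemma}\label{lem:basic}
Let $S$ be a system.
\begin{itemize}
\item[(i)] The relation $\le$ is a partial order with maximum $\top=(\zerohat,E)$, and dimension is strictly increasing on it.
\item[(ii)] The interval $[\emptyset,(s,H)]$ is the minor poset of a system. Its lattice is the vertex set of $(s,H)$, its ground set is $H$, its map is $e\mapsto s\vee\gamma(e)$, and its classes are obtained by restriction.
\item[(iii)] The minors with source $\zerohat$ form an upper order ideal which is a Boolean algebra.
\item[(iv)] Keeping just one element of each $\zerohat$-class does not change $\M(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(s',H')\le(s,H)$. By (S2), each $s'$-class in $H'$ contains an $s$-class in $H$. By (S1), each vertex of $(s',H')$ therefore has the form $s'\vee\gamma(X)$ with $X\subseteq H'\cap H$. These two facts give transitivity, and show that $(s',H')\mapsto(s',H'\cap H)$ is the isomorphism in (ii). If $s'=s$ then $H'\subseteq H$. If $s'>s$ then some $s$-class in $H$ lies in $E_{s'}$, so the dimension drops. This proves (i). Part (iii) is immediate. Part (iv) holds because all classes and all sets $E_s$ are unions of $\zerohat$-classes.
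\end{proof}

In view of (iv) we take the $\zerohat$-classes to be singletons from now on, discarding repeated elements whenever a construction produces them.

\section{Minor posets as polytopal spheres}\label{sec:polytope}

Let $S$ be a system with $\abs{E}=n\ge1$. Call the minors other than $\top$ \emph{proper}. For a minor $F=(s,H)$ put $Y=E\setminus(E_s\cup H)$ and define
\begin{align*}
r(F)&=\one_{E_s}-\one_Y\in\{0,\pm1\}^E, & \nu(F)&=n\abs{E_s}+\abs{Y},\\
\psi(s)&=6\,(2^n-2^{n-\abs{E_s}}), & \varphi(F)&=\psi(s)+1-2^{-\nu(F)}.
\end{align*}
Both $r$ and $\varphi$ vanish at $\top$, and $\varphi$ is positive on proper minors.

\begin{theorem}\label{thm:polytope}
The polytope
\[
\Pi(S)=\conv\{r(F)/\varphi(F):F\text{ a proper minor of }S\}
\]
is simplicial of dimension $n$, and its boundary complex is the order complex of $\M(S)\setminus\{\emptyset,\top\}$. For every maximal chain of proper minors the vectors $r(F)$ form a basis of $\mathbb{Z}^E$.
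\end{theorem}

For the cycle of length three the fourteen vectors $r(F)$ are the coordinate permutations of $\pm(1,0,0)$, $\pm(1,1,1)$, $(0,-1,-1)$ and $(1,-1,-1)$.

We first show that the chains span a complete fan.

\begin{lemma}\label{lem:fan}
Every $w\in\R^E$ has a unique expression $w=\sum_{i=1}^k\lambda_ir(F_i)$ with $k\ge0$, minors $F_1<\dots<F_k<\top$ and all $\lambda_i>0$. If $w$ is integral then so are the $\lambda_i$.
\end{lemma}

\begin{proof}
Define a minor $\sigma(w)=(s,H)$ by letting $s=\gamma(\{e:w_e>0\})$ and letting $H$ be the union of the $s$-classes that contain a zero of $w$. Note that $\sigma(w)=\top$ if and only if $w=0$. We claim that
\begin{equation}\label{eq:sigma}
F\le\sigma(w')\text{ and }\lambda>0\quad\Longrightarrow\quad\sigma(w'+\lambda r(F))=F.
\end{equation}
Write $F=(s,H)$, $\sigma(w')=(s',H')$ and $w=w'+\lambda r(F)$. Outside $E_s$ both $w'$ and $r(F)$ are nonpositive. Since $s$ is a vertex of $\sigma(w')$, condition (S1) gives $s=\gamma(\{e\in E_s:w'_e\ge0\})$, and $w$ is positive on this set. So $\sigma(w)$ has source $s$. The zeros of $w$ outside $E_s$ are the zeros of $w'$ in $H$. Every $s$-class in $H$ contains an $s'$-class in $H'$, and hence contains such a zero. This proves \eqref{eq:sigma}.

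By \eqref{eq:sigma} and induction on $k$, every nonempty expression for $w$ has $F_1=\sigma(w)$. In particular $0$ has only the empty expression. Given two expressions for $w\ne0$, subtract from both the smaller of their two multiples of $r(\sigma(w))$. Uniqueness follows by induction on the total number of terms.

For existence let $w\ne0$ and $F=\sigma(w)=(s,H)$. Then $w$ is negative on $Y$. Let $\lambda$ be the least positive number such that
\[
w_e=-\lambda\text{ for some }e\in Y,\qquad\text{or}\qquad\gamma(\{e:w_e>\lambda\})\ne s.
\]
This number exists because $F\ne\top$, and it is the absolute value of a coordinate of $w$. Put $w'=w-\lambda r(F)$. The source of $\sigma(w')$ is $\gamma(\{e:w_e>\lambda\})$. We have $s=\gamma(\{e:w_e\ge\lambda\})$, and $w'_e=0$ when $w_e=\lambda$, so $s$ is a vertex of $\sigma(w')$. The zeros of $w$ in $H$ remain zeros of $w'$. Thus $F\le\sigma(w')$, and the choice of $\lambda$ makes the inequality strict. Existence and integrality follow by downward induction on the dimension of $\sigma(w)$.
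\end{proof}

For convexity it is enough to examine incomparable pairs, as in Batyrev's use of primitive relations \cite{batyrev}.

\begin{lemma}\label{lem:exchange}
If $F$ and $F'$ are incomparable minors, then there are minors $K_1,\dots,K_m$ with
\[
\sum_ir(K_i)=r(F)+r(F')\qquad\text{and}\qquad\sum_i\varphi(K_i)<\varphi(F)+\varphi(F').
\]
\end{lemma}

\begin{proof}
Let $F=(s,H)$, $F'=(s',H')$ and $w=r(F)+r(F')$. Suppose first that some $u,u'\in L$ satisfy
\begin{equation}\label{eq:cheap}
w\le\one_{E_u}+\one_{E_{u'}}\qquad\text{and}\qquad\psi(u)+\psi(u')<\psi(s)+\psi(s').
\end{equation}
The vector $\one_{E_u}+\one_{E_{u'}}-w$ has entries in $\{0,\dots,4\}$. Since $\one_{E_u}=r(u,E\setminus E_u)$ and $-\one_X=r(\zerohat,E\setminus X)$, we can write $w$ using six minors with sources $u,u',\zerohat,\zerohat,\zerohat,\zerohat$. Their values of $\varphi$ sum to less than $\psi(u)+\psi(u')+6$. This is at most $\psi(s)+\psi(s')$, because the values of $\psi$ are multiples of $6$. So the lemma holds in this situation.

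If $s$ and $s'$ are incomparable, take $u=s\wedge s'$ and $u'=s\vee s'$. The set $E_u=E_s\cap E_{s'}$ is properly contained in both $E_s$ and $E_{s'}$. Hence $2^{-\abs{E_u}}\ge2^{-\abs{E_s}}+2^{-\abs{E_{s'}}}$, and \eqref{eq:cheap} holds.

Otherwise we may assume that $s\le s'$ and $\nu(F)\le\nu(F')$. Put $u'=s\vee\gamma(H\cap E_{s'})$. The vector $r(F)$ equals $-1$ on $E_{s'}\setminus E_{u'}$, so if $u'<s'$ then \eqref{eq:cheap} holds with $u=s$.

Finally let $u'=s'$, so that $s'$ is a vertex of $F$. Since $F'\not\le F$, some $s'$-class $C\subseteq H'$ is disjoint from $H$. Take $K_1=(s,H\cup C)$ and $K_2=(s',H'\setminus C)$. Then $r(K_1)+r(K_2)=w$, while $\nu(K_1)=\nu(F)-\abs{C}$ and $\nu(K_2)=\nu(F')+\abs{C}$. The required inequality follows from the strict convexity of $x\mapsto2^{-x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
By Lemma~\ref{lem:fan} the origin is an interior point of $\Pi=\Pi(S)$. For $w\in\R^E$, the least $\lambda\ge0$ with $w\in\lambda\Pi$ is
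\[
\min\Bigl\{\sum_F\lambda_F\varphi(F):\sum_F\lambda_Fr(F)=w,\ \lambda_F\ge0\Bigr\},
\]
where $F$ ranges over the proper minors. By Lemma~\ref{lem:exchange} the support of a minimizer contains no incomparable pair. So the expression in Lemma~\ref{lem:fan} is the unique minimizer.

It follows that a convex combination of the points $r(F)/\varphi(F)$ lies on the boundary of $\Pi$ exactly when its support is a chain. In other words, a set of these points lies in a proper face exactly when it is a chain. The vectors of a chain are linearly independent, by the uniqueness in Lemma~\ref{lem:fan}. Therefore the facets of $\Pi$ are the simplices spanned by the maximal chains. The last assertion follows from the integrality in Lemma~\ref{lem:fan}.
\end{proof}

\begin{corollary}\label{cor:intervals}
The poset $\M(S)$ is graded, with $\rk F=\dim F+1$. The order complex of every open interval of $\M(S)$ is the boundary of a simplicial polytope, and in particular is shellable. Every interval of positive length is Eulerian and has a nonnegative \cv\dv-index.
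\end{corollary}

\begin{proof}
Maximal chains of proper minors have $n$ elements, so they contain one minor of each dimension $0,\dots,n-1$. The order complex of an open interval is a link in the boundary of $\Pi(S)$, hence is the boundary of a polytope. It is shellable by \cite{bruggesser-mani}, and Theorem~\ref{thm:karu} applies to it.
\end{proof}

\section{Minor posets as face lattices}\label{sec:lattice}

Consider a loopless directed graph on $G\cup\{\infty\}$. Let $N(g)$ be the set of heads of the arcs leaving $g$. Call $Z\subseteq G$ \emph{closed} if each $g\in G\setminus Z$ has a directed path to $\infty$ that avoids $Z$.

\begin{theorem}\label{thm:lattice}
The following are equivalent for a generator-enriched lattice $(L,G)$.
\begin{itemize}
\item[(i)] $\M(L,G)$ is a lattice.
\item[(ii)] The sets $G_s$, for $s\in L$, are the closed sets of a directed graph on $G\cup\{\infty\}$.
\item[(iii)] $\M(L,G)$ is the face lattice of a convex polytope.
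\end{itemize}
Given a graph as in (ii), one such polytope is
\[
P=\Bigl\{x\in\R^G:\ \frac1{\abs{N(g)}}\sum_{h\in N(g)}x_h\le x_g\le1\text{ for all }g\in G\Bigr\},\qquad\text{where }x_\infty=0.
\]
\end{theorem}

The new assertion is (iii). That (i) implies (ii) is in substance a combination of Gustafson's forbidden minor theorem \cite{thesis} with Nakamura's characterization of node-search antimatroids \cite{nakamura}. We include a direct argument.

\begin{proof}
Clearly (iii) implies (i).

\emph{(i) implies (ii).} Suppose distinct generators satisfy $s\vee g=s\vee h\ne s$. Then $\langle s\vee g|s\rangle$ lies below both $\langle G_s\cup\{g\}|\zerohat\rangle$ and $\langle G_s\cup\{h\}|\zerohat\rangle$. By Lemma~\ref{lem:basic}(iii) their meet is $\langle G_s|\zerohat\rangle$, which does not contain $s\vee g$. This contradiction shows that $\abs{G_{s'}\setminus G_s}=1$ whenever $s'$ covers $s$.

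Call the sets $G\setminus G_s$ \emph{feasible}. They are closed under union, and each can be reached from the empty set through feasible sets by adding one element at a time. For $g\in G$ let $\mcX_g$ be the family of feasible sets $X$ for which $X\cup\{g\}$ is not feasible. A feasible subset of a member of $\mcX_g$ is again a member.

We claim that $\mcX_g$ is closed under union. Suppose $X,X'\in\mcX_g$ but $X\cup X'\notin\mcX_g$. Build $X$ and $X'$ one element at a time through feasible sets $X_i$ and $X'_j$. Choose $i+j$ minimal such that $X_i\cup X'_j\cup\{g\}$ is feasible, and let $G_s$ be its complement. Then $i,j\ge1$. Let $h$ and $h'$ be the elements added last to $X_i$ and $X'_j$. By minimality $h\notin X'_j$ and $h'\notin X_i$. Moreover the sets
\[
G_s\cup\{g\},\qquad G_s\cup\{g,h\},\qquad G_s\cup\{g,h'\}
\]
have feasible complements, while $G_s\cup\{h\}$ and $G_s\cup\{h'\}$ do not. Hence $y=s\vee h$ and $y'=s\vee h'$ are incomparable, and both lie above $s\vee g>s$. The two minors $\langle y,y'|s\rangle$ and $\langle y,y'|s\vee g\rangle$ then cover both $\langle y\vee y'|y\rangle$ and $\langle y\vee y'|y'\rangle$. This contradicts (i) and proves the claim.

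If $\mcX_g$ is empty, set $N(g)=\{\infty\}$. Otherwise let $N(g)$ consist of the generators other than $g$ that lie outside the largest member of $\mcX_g$. For a feasible set $X\not\ni g$, the set $X\cup\{g\}$ is feasible exactly when $N(g)$ meets $X\cup\{\infty\}$. So the feasible sets are the complements of the closed sets.

\emph{(ii) implies (iii).} The empty set is closed, so every vertex has a path to $\infty$. For a closed set $Z$ let $\partial Z=\{g\in Z:N(g)\not\subseteq Z\}$. Every path from $Z$ to $\infty$ meets $\partial Z$, and $Z\setminus\{g\}$ is closed for each $g\in\partial Z$. Hence $Z$ is the smallest closed set containing a given $X\subseteq Z$ if and only if $\partial Z\subseteq X$.

In particular, if $s\vee g=s\vee h=u$ with $g\ne h$, then $\partial G_u\subseteq G_s$ and $u=s$. So all classes are singletons, and the minors are the pairs $(Z,H)$ with $Z$ closed and $H\subseteq G\setminus Z$. We have $(Z',H')\le(Z,H)$ exactly when $Z\subseteq Z'$, $\partial Z'\subseteq Z\cup H$ and $H'\subseteq H$. Since $Z\subseteq Z'$ implies $\partial Z'\cap Z\subseteq\partial Z$, this is equivalent to
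\begin{equation}\label{eq:order}
Z\subseteq Z'\qquad\text{and}\qquad\partial Z'\cup H'\subseteq\partial Z\cup H.
\end{equation}

Let $\ell_g(x)$ be $x_g$ minus the average of $x$ over $N(g)$. We use the discrete minimum principle: if $\ell_g(x)\ge0$ and $x_g\le x_h$ for all $h\in N(g)$, then $x_h=x_g$ for all $h\in N(g)$. A negative minimum of a point $x\in P$ would thus propagate to $\infty$. Therefore $P\subseteq[0,1]^G$, and $P$ is a polytope.

For $x\in P$ put $Z=\{g:x_g=1\}$ and $H=\{g\notin Z:\ell_g(x)>0\}$. Let $W$ be the set of $g\in G\setminus Z$ with no path to $\infty$ avoiding $Z$. All arcs from $W$ end in $W\cup Z$. If $W$ were nonempty, the minimum of $x$ on $W$, which is less than $1$, would propagate into $Z$. So $Z$ is closed. For $g\in Z$ we have $\ell_g(x)>0$ exactly when $g\in\partial Z$. The inequalities that are tight at $x$ are therefore
\begin{equation}\label{eq:tight}
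x_g\le1\ \text{ for }g\in Z,\qquad\ell_g(x)\ge0\ \text{ for }g\notin\partial Z\cup H.
\end{equation}

Conversely, let $(Z,H)$ be any minor. Impose $x_g=1$ on $Z$, $\ell_g(x)=\varepsilon$ on $H$, and $\ell_g(x)=0$ elsewhere. This square linear system has a unique solution, since the minimum principle shows that its homogeneous version has only the zero solution. For $\varepsilon=0$ we have $x_g<1$ outside $Z$, since otherwise the maximum would propagate to $\infty$ along a path avoiding $Z$. So for small $\varepsilon>0$ the solution lies in $P$, and its tight inequalities are those in \eqref{eq:tight}.

The nonempty faces of $P$ correspond to the sets of tight inequalities, ordered by reverse inclusion. Comparing \eqref{eq:tight} with \eqref{eq:order} completes the proof.
\end{proof}

\section{Merging parallel generators}\label{sec:merge}

All inequalities between \cv\dv-polynomials are coefficientwise. We use the nonnegativity in Corollary~\ref{cor:intervals} without further mention. Zipping maps and their effect on the \cv\dv-index are described in the appendix.

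Suppose that replacing two $s$-classes $C$ and $C'$ of $S$ by their union yields a system $S'$. We call this operation a \emph{merge at $s$}. Define $\phi:\M(S)\to\M(S')$ by $\phi(s,H)=(s,H\cup C\cup C')$ when $H$ meets $C\cup C'$, and let $\phi$ fix all other elements.

\begin{lemma}\label{lem:merge}
The map $\phi$ is a zipping map. The tops of its triples are the minors $(s,H)$ with $C\cup C'\subseteq H$.
\end{lemma}

\begin{proof}
The nontrivial fibers are the triples consisting of $(s,H\setminus C)$, $(s,H\setminus C')$ and $(s,H)$, and these have the required ranks. Let $y=(u,H)$ be a minor of $S$. By (S1) and (S2) for $S'$, a minor $w=(u',H')$ of $S'$ lies below $\phi(y)$ exactly when $u'$ is a vertex of $y$ and every $u'$-class of $S'$ in $H'$ meets $H$. Hence $\phi$ is order-preserving. Now let $w\le\phi(y)$. If $w$ has one preimage, it lies below $y$. If $w$ has three, then one or all of them lie below $y$, according as $H$ meets one or both of $C$ and $C'$.
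\end{proof}

This already gives half of the lower bound.

\begin{lemma}\label{lem:cpart}
A system $S$ of dimension $n\ge1$ satisfies $\Psi(\M(S))\ge\cv\,\Psi(B_n)$.
\end{lemma}

\begin{proof}
We induct on $\abs{L}$. If $\abs{L}=2$, then $\M(S)$ has two atoms, both lying below every $(\zerohat,H)$ with $H\ne\emptyset$, and equality holds.

Otherwise let $x\ne\zerohat$ be a coatom of $L$. Any two $x$-classes can be merged, so by Lemmas~\ref{lem:merge} and~\ref{lem:zip} we may assume that there is only one. Identifying $x$ with $\onehat$ preserves joins and gives a system $S'$ on $L\setminus\{x\}$, with the same ground set and the same $s$-classes for $s\ne x$. Send the minors $(x,\emptyset)$, $(\onehat,\emptyset)$ and $(x,E\setminus E_x)$ to $(\onehat,\emptyset)$, and fix the others. A minor has the vertex $\onehat$ in $S'$ exactly when it has the vertex $x$ or $\onehat$ in $S$. If it has both, it lies above $(x,E\setminus E_x)$. So this is a zipping map, and
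\begin{equation}\label{eq:coatom}
\Psi(\M(S))=\Psi(\M(S'))+\dv\,\Psi([(x,E\setminus E_x),\top]).
\end{equation}
The lemma follows by induction.
\end{proof}

For $e\in E$ and $q\ge1$, let $S[e,q]$ be obtained from $S$ by replacing $e$ with $q$ copies. The copies form separate $\zerohat$-classes, but for $s\ne\zerohat$ they all take the place of $e$ in its $s$-class or in $E_s$. The minors of $S$ and $S[e,q]$ with nonzero source are naturally identified.

\begin{lemma}\label{lem:copies}
There are nonnegative \cv\dv-polynomials $\Theta_{q,k}$, depending only on $q\ge1$ and $k\ge0$, with the following property. Let $v$ be a minor of $S$ with nonzero source. For $X\subseteq E$ put $f(X)=\Psi([v,(\zerohat,X)])$ if $v\le(\zerohat,X)$, and $f(X)=0$ otherwise. Then the interval $[v,\top]$ of $\M(S[e,q])$ has \cv\dv-index
\[
\sum_{X:\ e\in X\subseteq E}f(X)\,\Theta_{q,\abs{E\setminus X}}.
\]
\end{lemma}

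\begin{proof}
Take $\Theta_{1,0}=1$ and $\Theta_{1,k}=0$ for $k>0$. For $X\ni e$ define $f_j(X)$ like $f(X)$, but with $j$ copies of $e$. Put $\delta_0=\cv$ and $\delta_k=\dv\,\Psi(B_k)$ for $k>0$. For $q\ge2$, merge two copies of $e$ at $\zerohat$. Lemmas~\ref{lem:merge}, \ref{lem:zip} and~\ref{lem:basic}(iii) give
\[
f_q(E)=\sum_{X\ni e}\ \sum_{j=1}^{q-1}\binom{q-2}{j-1}f_j(X)\,\delta_{\abs{E\setminus X}+q-1-j}.
\]
Expand each $f_j(X)$ by induction on $q$, using the system of the minor $(\zerohat,X)$. This yields the formula with
\[
\Theta_{q,k}=\sum_{i=0}^k\ \sum_{j=1}^{q-1}\binom ki\binom{q-2}{j-1}\Theta_{j,i}\,\delta_{k-i+q-1-j}.\qedhere
\]
\end{proof}

\section{\cv\dv-index inequalities}\label{sec:cd}

In this section we prove Gustafson's conjecture.

\begin{theorem}\label{thm:cd}
Let $(L,G)$ be a generator-enriched lattice with $n\ge2$ generators. Then
\[
\Psi(\M(L,G))\ \ge\ \Psi(\M(\mcA_{n-1}))=\cv\,\Psi(B_n)+(n-1)\,\dv\,\Psi(B_{n-1}).
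\]
Equality holds if and only if $(L,G)$ is isomorphic to $\mcA_{n-1}$.
\end{theorem}

By Lemma~\ref{lem:cpart} only the words beginning with $\dv$ remain to be bounded. We will write their sum as a sum of contributions from the elements $t\in L$. The next definition isolates the data on which the contribution of $t$ depends.

\begin{definition}
Let $T$ be a system whose lattice has maximum $t\ne\zerohat$. A \emph{bundle} over $T$ is a nonempty finite set $U$ with a partition $\pi_s$ for each $s<t$, such that $\pi_\zerohat$ is discrete and $\pi_s$ refines $\pi_{s'}$ when $s\le s'$. A \emph{coarsening} of $U$ is a bundle on the same set whose partitions are weakly coarser.
\end{definition}

A bundle determines a system $T*U$ as follows. Adjoin a new maximum to the lattice, add $U$ to the ground set, and send $U$ to the new maximum. For $s<t$ add the blocks of $\pi_s$ to the $s$-classes, and let $U$ be the only $t$-class. Consider the intervals
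\[
Q(U)=[(t,\emptyset),\top]\qquad\text{and}\qquad R(U)=[(t,U),\top]
\]
of $\M(T*U)$. Apart from $(t,\emptyset)$ and $(t,U)$, the elements of $Q(U)$ are the minors $(s,H\cup J)$, where $(s,H)$ is a minor of $T$ with source $s<t$ and sink $t$, and $J$ is a union of blocks of $\pi_s$. Such a minor lies in $R(U)$ exactly when $J\ne\emptyset$. Define
\[
\rho(U)=\Psi(R(U))\qquad\text{and}\qquad\omega(U)=\Psi(Q(U))-\cv\,\rho(U).
\]
Up to duality, $\omega(U)$ is a local \cv\dv-index in the sense of \cite{ehrenborg-karu}.

Let $\eta(U)$ be the total weight of the chains of $Q(U)$ that start at a minor with $J=\emptyset$. The chains that start at $(t,U)$ have weight $\bv\rho(U)$, and the remaining chains have weight $(\av-\bv)\rho(U)$. Hence
\begin{equation}\label{eq:eta}
\eta(U)=\omega(U)+\bv\,\rho(U).
\end{equation}

Given a system $S$ and $t\ne\zerohat$, let $T_t$ be the system of the minor $(\zerohat,E_t)$. For $t\ne\onehat$ the set $U_t=E\setminus E_t$, partitioned into $s$-classes for $s<t$, is a bundle over $T_t$. Also put $\mu(S)=\Psi([(\onehat,\emptyset),\top])$. The following lemma is an analogue of Lee's sweeping formula for polytopes \cite{lee}, which in turn comes from Stanley's $S$-shellings \cite{stanley}.

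\begin{lemma}\label{lem:sweep}
For a system $S$ of positive dimension,
\[
\Psi(\M(S))=\cv\Bigl(\mu(S)+\sum_{\zerohat<t<\onehat}\omega(U_t)\Bigr)+\dv\sum_{\zerohat<t<\onehat}\rho(U_t).
\]
\end{lemma}

\begin{proof}
Write $\Psi(\M(S))=\cv\alpha+\dv\beta=(\av-\bv)\Psi_0+\bv\Psi_1$, where $(\av-\bv)\Psi_0$ is the weight of the chains containing no atom. Comparing first letters gives
\[
\Psi_0=\alpha+\bv\beta\qquad\text{and}\qquad\Psi_1-2\Psi_0=(\av-\bv)\beta.
\]
Let $\zerohat<t<\onehat$. The minors of $S$ that have $t$ as a vertex other than the source form an upper order ideal. This ideal is isomorphic to $Q(U_t)\setminus\{(t,\emptyset),(t,U_t)\}$, and the minors with sink $t$ correspond to those with $J=\emptyset$.

A chain containing no atom can be extended by an atom in one way for each vertex of the minor at which it starts. Discounting the source and the sink of that minor gives $\Psi_1-2\Psi_0=(\av-\bv)\sum_t\rho(U_t)$, which determines $\beta$. Sorting the same chains by the sink gives $\Psi_0=\mu(S)+\sum_t\eta(U_t)$. Together with \eqref{eq:eta}, this determines $\alpha$.
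\end{proof}

The theorem would follow if every generator $t\ne\onehat$ satisfied $\rho(U_t)\ge\Psi(B_{n-1})$. This is false.

\begin{example}
Adjoin two new elements $z<\onehat$ above the maximum $t$ of $\mcA_2$, and let all five nonzero elements be generators. The minor poset is $\M(\mcA_2)\times B_2$ by \cite[Proposition 3.12]{gustafson}. Both $R(U_z)$ and the interval above $\langle\onehat|z\rangle$ are isomorphic to $\M(\mcA_2)$. Their \cv\dv-index $\cv^3+\cv\dv+2\dv\cv$ falls short of $\Psi(B_4)=\cv^3+2\cv\dv+2\dv\cv$. This answers the question that closes \cite[Section 6]{gustafson}. On the other hand $R(U_t)$ is the face lattice of a triangular prism, and $\rho(U_t)=\cv^3+3\cv\dv+4\dv\cv$.
\end{example}

In general we will make up the deficit at a generator $z$ from the elements $t<z$. We need two lemmas on bundles. Let $U^+$ be the bundle $U$ with a new element $*$ that is a singleton block of every $\pi_s$. For $z\in U$ define $U[z,q]$ by $T*(U[z,q])=(T*U)[z,q]$. Nonempty subsets of a bundle are regarded as bundles by restriction.

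\begin{lemma}\label{lem:bundles}
Let $U$ be a bundle.
\begin{itemize}
\item[(i)] We have $\omega(U)\ge0$. If $U'$ is a coarsening of $U$, then $\rho(U)\ge\rho(U')$ and $\omega(U)\ge\omega(U')$.
\item[(ii)] We have $\rho(U^+)=\pyr\rho(U)+\omega(U)$ and $\omega(U^+)\le\pyr\omega(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose $U'$ arises from $U$ by a merge of two blocks of $\pi_s$. Apply Lemmas~\ref{lem:merge} and~\ref{lem:zip} to both $Q(U)$ and $R(U)$. The tops $x$ of the triples are the same in the two intervals. If $\phi(x)=(s,H\cup J)$, then the intervals below $\phi(x)$ are $Q(J_x)$ and $R(J_x)$, where $J_x$ is the set $J\subseteq U'$ viewed as a bundle over the system of $(s,H)$. Subtracting $\cv$ times the second formula from the first gives
\begin{equation}\label{eq:omega}
\omega(U)=\omega(U')\,\cv^{\epsilon}+\sum_{x\ne\top}\omega(J_x)\,\dv\,\Psi([x,\top]),
\end{equation}
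where $\epsilon=1$ if $s=\zerohat$ and $\epsilon=0$ otherwise. The same equation holds with $\rho$ in place of $\omega$.

If $\abs{U}=1$ then $Q(U)\cong R(U)\times B_1$, so $\omega(U)=\pyr\rho(U)-\cv\rho(U)\ge0$ by \eqref{eq:pyr}. If $\abs{U}>1$, a merge is possible at any $s$ that is maximal subject to $\pi_s$ having at least two blocks. So \eqref{eq:omega} gives $\omega(U)\ge0$ by induction on $\abs{Q(U)}$. Every coarsening is reached by merges at nonzero elements $s$, taken from the top down. This gives the two inequalities.

(ii) The minors in $R(U^+)$ with source below $t$ and $J\cap U\ne\emptyset$ form an upper order ideal isomorphic to $(R(U)\setminus\{(t,U)\})\times B_1$. The chains of $R(U^+)$ that do not start in this ideal start at a minor with $J=\{*\}$. Removing $*$ shows that they have total weight $\eta(U)$. The chains of $R(U)\times B_1$ that do not start in the ideal have total weight $\bv\rho(U)$. So the first identity follows from \eqref{eq:eta}.

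Next map $Q(U)\times B_1$ onto $Q(U^+)$ by adding $*$ to $J$ when the second coordinate is $\onehat$, and by sending the three nonminimal elements with source $t$ to $(t,U^+)$. This is a zipping map with one triple, so
\[
\pyr\Psi(Q(U))=\Psi(Q(U^+))+\dv\,\rho(U).
\]
By \eqref{eq:pyr} we have $\pyr(\cv\rho)=\cv\pyr\rho+\dv\rho$. Substituting the definition of $\omega$ and the first identity, we obtain $\omega(U^+)=\pyr\omega(U)-\cv\,\omega(U)$. Now apply (i).
\end{proof}

The next lemma is the key step. It removes one element from a bundle and releases a term $\omega$.

\begin{lemma}\label{lem:key}
Let $W$ be a proper subset of a bundle $U$ that is a union of blocks of every $\pi_s$. Let $z\in W$, $q=\abs{U\setminus W}$ and $V=W[z,q]$. Then
\[
\rho(U)\ge\pyr\rho(V)+\omega(V).
\]
\end{lemma}

\begin{proof}
After renaming elements, $W^+[*,q]$ is a coarsening of $U$. Also $W^+[z,q]=V^+$. By Lemma~\ref{lem:bundles} it therefore suffices to show that $\rho(W^+[*,q])\ge\rho(W^+[z,q])$.

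Let $E$ be the ground set of $T*W^+$. Apply Lemma~\ref{lem:copies} to this system with $v=(t,W^+)$, once for $e=*$ and once for $e=z$. The sets containing both $*$ and $z$ cancel, leaving
\[
\rho(W^+[*,q])-\rho(W^+[z,q])=\sum_{X\subseteq E\setminus\{*,z\}}\bigl(f(X\cup\{*\})-f(X\cup\{z\})\bigr)\,\Theta_{q,\abs{E\setminus X}-1}.
\]
If $\gamma(X\setminus W)\ne t$, both values of $f$ vanish. Otherwise they are the values of $\rho$ on the bundles $(X\cap W)\cup\{*\}$ and $(X\cap W)\cup\{z\}$ over the system of $(\zerohat,X\setminus W)$. Since $*$ is always a singleton block, renaming it $z$ makes the second bundle a coarsening of the first. So every term is nonnegative by Lemma~\ref{lem:bundles}(i).
\end{proof}

We return to a generator-enriched lattice $(L,G)$ with $n\ge2$ generators. Fix a maximal element $g_0$ of $G$ and let $G'=G\setminus\{g_0\}$. For $z\in G'$ put
\[
u(z)=\abs{\{g\in G':g>z\}},\qquad q(z)=n-\abs{G_z}-u(z),\qquad S_z=T_z[z,q(z)].
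\]
Since $g_0\not\le z$, we have $z\ne\onehat$ and $q(z)\ge1$. The system $S_z$ has dimension $n-1-u(z)$. For $\zerohat<t<z$ its bundle over $T_t$ is
\[
U_{t,z}=(G_z\setminus G_t)[z,q(z)],\qquad\text{with}\qquad\abs{U_{t,z}}=\abs{U_t}-1-u(z).
\]
Lemmas~\ref{lem:sweep} and~\ref{lem:cpart}, applied to $S_z$, give
\begin{equation}\label{eq:demand}
\mu(S_z)+\sum_{\zerohat<t<z}\omega(U_{t,z})\ \ge\ \Psi(B_{n-1-u(z)}).
\end{equation}
It remains to show that $\rho(U_t)$ can supply its terms in \eqref{eq:demand} for all $z$ at once.

\begin{lemma}\label{lem:supply}
For $\zerohat<t<\onehat$,
\[
\rho(U_t)\ \ge\ \pyr^{u(t)}\mu(S_t)+\sum_{z\in G',\ z>t}\pyr^{u(z)}\omega(U_{t,z}),
\]
where the first term is omitted if $t\notin G'$.
\end{lemma}

\begin{proof}
List the elements of $G'$ strictly above $t$ as $z_1,\dots,z_m$, so that $z_i>z_j$ implies $i<j$. For $1\le k\le m$ let
\[
W_k=(G_{z_k}\cup\dots\cup G_{z_m})\setminus G_t.
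\]
For $s<t$ we have $g\le z_j$ if and only if $s\vee g\le z_j$, so $W_k$ is a union of $s$-classes. Note also that $z_k\in W_k$, that $g_0\notin W_1$, and that $z_{k-1}\notin W_k$ for $k>1$. We may thus define bundles
\[
V_0=U_t,\qquad V_k=W_k[z_k,\abs{V_{k-1}\setminus W_k}],
\]
and apply Lemma~\ref{lem:key} to each inclusion $W_k\subsetneq V_{k-1}$. We have $\abs{V_k}=\abs{U_t}-k$. Since $\pyr$ preserves inequalities, we obtain
\begin{equation}\label{eq:iterate}
\rho(U_t)\ \ge\ \pyr^m\rho(V_m)+\sum_{k=1}^m\pyr^{k-1}\omega(V_k).
\end{equation}

Fix $k$, and put $z=z_k$ and $j=k-1-u(z)$. The elements of $G'$ above $z$ precede it in the list, so $j\ge0$. Apply the operation $U\mapsto U^+$ to $V_k$ a total of $j$ times. The resulting bundle has $\abs{U_t}-1-u(z)$ elements. For each $s\ne\zerohat$, put all of its elements outside $G_z$ into the block that contains the copies of $z$. This coarsening is isomorphic to $U_{t,z}$. Lemma~\ref{lem:bundles} now gives $\pyr^j\omega(V_k)\ge\omega(U_{t,z})$, and therefore
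\[
\pyr^{k-1}\omega(V_k)\ge\pyr^{u(z)}\omega(U_{t,z}).
\]

If $t\notin G'$ we discard the first term of \eqref{eq:iterate}. If $t\in G'$, then $m=u(t)$ and $\abs{V_m}=q(t)$, and we must show that $\rho(V_m)\ge\mu(S_t)$. For $X\subseteq G_t$ let $f(X)$ be the \cv\dv-index of $[(t,\emptyset),(\zerohat,X)]$ in $\M(T_t)$, or zero if the join of $X$ is not $t$. This interval is isomorphic to $[(t,\{*\}),(\zerohat,X\cup\{*\})]$ in $\M(T_t*\{*\})$. The bundle $\{*\}[*,q(t)]$ is a coarsening of $V_m$. Two applications of Lemma~\ref{lem:copies}, with $e=*$ and with $e=t$, give
\[
\rho(V_m)\ \ge\sum_{X\subseteq G_t}f(X)\,\Theta_{q(t),\abs{G_t\setminus X}}\ \ge\sum_{X:\ t\in X\subseteq G_t}f(X)\,\Theta_{q(t),\abs{G_t\setminus X}}\ =\ \mu(S_t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
Write $\Psi(\M(L,G))=\cv\alpha+\dv\beta$. Lemma~\ref{lem:cpart} gives $\alpha\ge\Psi(B_n)$. By Lemma~\ref{lem:sweep}, Lemma~\ref{lem:supply} and \eqref{eq:demand},
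\begin{align*}
\beta=\sum_{\zerohat<t<\onehat}\rho(U_t)
&\ge\sum_{z\in G'}\pyr^{u(z)}\Bigl(\mu(S_z)+\sum_{\zerohat<t<z}\omega(U_{t,z})\Bigr)\\
&\ge\sum_{z\in G'}\pyr^{u(z)}\Psi(B_{n-1-u(z)})=(n-1)\,\Psi(B_{n-1}).
\end{align*}

To compute the \cv\dv-index for $\mcA_{n-1}$, remove its $n-1$ coatoms $x$ one at a time using \eqref{eq:coatom}. At each step the minors strictly above $(x,E\setminus E_x)$ are the pairs $(\zerohat,H)$ with $\{x\}\subsetneq H$. So each step contributes $\dv\,\Psi(B_{n-1})$, and the final system contributes $\cv\,\Psi(B_n)$.

If equality holds, then $\M(L,G)$ and $\M(\mcA_{n-1})$ have the same numbers of elements in ranks $1$ and $2$, namely $n+1$ and $2n-1$. The first count forces $G=L\setminus\{\zerohat\}$. The second then says that $L$ has $2n-1$ pairs $s<s'$. The pairs involving $\zerohat$ or $\onehat$ already account for all of them, so $(L,G)\cong\mcA_{n-1}$.
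\end{proof}

\begin{thebibliography}{99}

\bibitem{batyrev}
V.~V. Batyrev.
\newblock On the classification of smooth projective toric varieties.
\newblock {\em Tohoku Math. J. (2)}, 43:569--585, 1991.

\bibitem{bayer-klapper}
M.~M. Bayer and A.~Klapper.
\newblock A new index for polytopes.
\newblock {\em Discrete Comput. Geom.}, 6:33--47, 1991.

\bibitem{bruggesser-mani}
H.~Bruggesser and P.~Mani.
\newblock Shellable decompositions of cells and spheres.
\newblock {\em Math. Scand.}, 29:197--205, 1971.

\bibitem{ehrenborg-karu}
R.~Ehrenborg and K.~Karu.
\newblock Decomposition theorem for the {\bf cd}-index of Gorenstein* posets.
\newblock {\em J. Algebraic Combin.}, 26:225--251, 2007.

\bibitem{ehrenborg-readdy}
R.~Ehrenborg and M.~Readdy.
\newblock Coproducts and the {\bf cd}-index.
\newblock {\em J. Algebraic Combin.}, 8:273--299, 1998.

\bibitem{gao-gui}
Y.~Gao and T.~Gui.
\newblock Lattice Bruhat intervals are polytopal.
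\newblock arXiv:2610.17798, 2026.

\bibitem{gustafson}
W.~Gustafson.
\newblock Lattice minors and Eulerian posets.
\newblock arXiv:2205.01200.

\bibitem{thesis}
W.~Gustafson.
\newblock {\em Lattice minors and Eulerian posets}.
\newblock PhD thesis, University of Kentucky, 2023.

\bibitem{polymatroids}
W.~Gustafson.
\newblock Polymatroids, closure operators and lattices.
\newblock {\em Order}, 40:311--325, 2023.

\bibitem{karu}
K.~Karu.
\newblock The $cd$-index of fans and posets.
\newblock {\em Compos. Math.}, 142:701--718, 2006.

\bibitem{lee}
C.~W. Lee.
\newblock Sweeping the {\bf cd}-index and the toric $h$-vector.
\newblock arXiv:1011.2264, 2010.

\bibitem{nakamura}
M.~Nakamura.
\newblock Excluded-minor characterizations of antimatroids arisen from posets and graph searches.
\newblock {\em Discrete Appl. Math.}, 129:487--498, 2003.

\bibitem{reading}
N.~Reading.
\newblock The cd-index of Bruhat intervals.
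\newblock {\em Electron. J. Combin.}, 11:Research Paper 74, 2004.

\bibitem{stanley}
R.~P. Stanley.
\newblock Flag $f$-vectors and the $cd$-index.
\newblock {\em Math. Z.}, 216:483--499, 1994.

\end{thebibliography}

\appendix
\section{Appendix}

Here we state the facts about the \cv\dv-index used above and prove the form of the zipping formula that we need.

Let $P$ be a graded poset of rank $n+1$ with $\zerohat$ and $\onehat$, and let $\av,\bv$ be noncommuting variables. We say that a chain $\zerohat<x_1<\dots<x_k=\onehat$ \emph{starts at} $x_1$. Its \emph{weight} is the product $w_1\cdots w_n$, where $w_i=\bv$ if the chain has an element of rank $i$ and $w_i=\av-\bv$ otherwise. The sum of the weights of all such chains is $\Psi(P)$. For Eulerian $P$ it is a polynomial in $\cv=\av+\bv$ and $\dv=\av\bv+\bv\av$, the \emph{\cv\dv-index} \cite{bayer-klapper}.

\begin{theorem}[{Karu \cite[Theorem 1.3]{karu}}]\label{thm:karu}
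Gorenstein* posets have nonnegative \cv\dv-indices. In particular, $\Psi(P)\ge0$ when the order complex of the proper part of $P$ is a PL-sphere.
\end{theorem}

Let $D$ be the derivation with $D(\cv)=\dv$ and $D(\dv)=\dv\cv$, and define the linear operator
\begin{equation}\label{eq:pyr}
\pyr w=\cv\,w+D(w).
\end{equation}
It preserves coefficientwise inequalities. Ehrenborg and Readdy \cite{ehrenborg-readdy} showed that $\Psi(P\times B_1)=\pyr\Psi(P)$ for Eulerian $P$. The version \eqref{eq:pyr} is their formula applied to the dual poset. In particular $\pyr\Psi(B_k)=\Psi(B_{k+1})$ for $k\ge1$.

\begin{definition}
An order-preserving surjection $\phi:P\to P'$ of bounded graded posets is a \emph{zipping map} if the following conditions hold.
\begin{itemize}
\item[(i)] Each fiber $\phi^{-1}(w)$ is either a single element of rank $\rk w$, or a \emph{triple} consisting of two elements of rank $\rk w$ and a \emph{top} that covers both.
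\item[(ii)] If $w\le\phi(y)$, then either exactly one or all of the elements $v\in\phi^{-1}(w)$ satisfy $v\le y$.
\end{itemize}
\end{definition}

If $v$ is alone in its fiber, then $[v,\onehat]=\phi^{-1}([\phi(v),\onehat])$, so $\phi$ restricts to a zipping map on this interval. The next lemma is Reading's formula \cite[Theorem 4.6]{reading}, arranged so that several triples are zipped at once.

\begin{lemma}\label{lem:zip}
Let $\phi:P\to P'$ be a zipping map between posets of positive rank, and let $Z$ be the set of tops of its triples. Then
\[
\Psi(P)=\Psi(P')\,\cv^{\epsilon}+\sum_{x\in Z\setminus\{\onehat\}}\Psi([\zerohat,\phi(x)])\,\dv\,\Psi([x,\onehat]),
\]
where $\epsilon=1$ if $\onehat\in Z$ and $\epsilon=0$ otherwise.
\end{lemma}

\begin{proof}
Put $\ev=\av-\bv$ and $\rk(x,y)=\rk y-\rk x$. Sorting chains by their largest element below $y$ gives
\begin{equation}\label{eq:recursion}
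\Psi([x,y])=\ev^{\rk(x,y)-1}+\sum_{x<v<y}\Psi([x,v])\,\bv\,\ev^{\rk(v,y)-1}.
\end{equation}
Write $\Psi'_w=\Psi([\zerohat,w])$ for $w>\zerohat$ in $P'$. For $y>\zerohat$ in $P$, let $\tau_y=\Psi'_{\phi(y)}\cv$ if $y\in Z$ and $\tau_y=\Psi'_{\phi(y)}$ otherwise. We claim that
\begin{equation}\label{eq:tau}
\ev^{\rk y-1}+\sum_{\zerohat<v<y}\tau_v\,\bv\,\ev^{\rk(v,y)-1}=\tau_y+\sum_{x\in Z,\ x<y}\Psi'_{\phi(x)}\,\dv\,\ev^{\rk(x,y)-1}.
\end{equation}
Group the terms on the left by $w=\phi(v)$. Let $w<\phi(y)$ and $k=\rk y-\rk w$. A single preimage of $w$ below $y$ contributes $\Psi'_w\bv\ev^{k-1}$. A full triple contributes
\[
\Psi'_w(2\bv\ev+\cv\bv)\ev^{k-2}=\Psi'_w\bv\ev^{k-1}+\Psi'_w\dv\ev^{k-2}.
\]
By \eqref{eq:recursion} for $P'$, the terms $\Psi'_w\bv\ev^{k-1}$ and $\ev^{\rk y-1}$ sum to $\Psi'_{\phi(y)}$ if $y\notin Z$, and to $\Psi'_{\phi(y)}\ev$ if $y\in Z$. In the latter case the other two elements of the triple of $y$ contribute $2\Psi'_{\phi(y)}\bv$, and $\ev+2\bv=\cv$. This proves \eqref{eq:tau}.

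Equations \eqref{eq:recursion} and \eqref{eq:tau} give, by induction on $\rk y$,
\[
\Psi([\zerohat,y])=\tau_y+\sum_{x\in Z,\ x<y}\Psi'_{\phi(x)}\,\dv\,\Psi([x,y]).
\]
The lemma is the case $y=\onehat$.
\end{proof}

\end{document}
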